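# A short proof of GOE universality for the second mixed moment of characteristic polynomials of band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Shcherbina proved that the second mixed moment of the characteristic polynomials of one-dimensional real symmetric Gaussian band matrices has the GOE limit when $W^2=N^{1+\theta}$, $0<\theta\le1$. We give a short, self-contained proof that needs only $W^2/N\to\infty$. The dual spin chain has a complex weight, but any four of its five spin components have a joint probability law. This positivity replaces both the saddle-point expansion and the spectral analysis of transfer operators.

## 1. The result

Let $\Delta$ be the Neumann Laplacian on $\{1,\dots,N\}$ and let $J=(1-W^2\Delta)^{-1}$, so that
$$(f,J^{-1}f)=\sum_{j=1}^N f_j^2+W^2\sum_{j=1}^{N-1}(f_{j+1}-f_j)^2 .$$
The matrix $J$ is positive definite, $J\mathbf 1=\mathbf 1$, and $J_{jk}\ge0$ by the maximum principle. Let $H$ be the centred real symmetric Gaussian matrix with $\mathbf E H_{ij}H_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})J_{ij}$. Put
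$$F(\lambda_1,\lambda_2)=\mathbf E\det(\lambda_1-H)\det(\lambda_2-H),\qquad \rho(\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi},$$
$$DS(t)=3\Big(\frac{\sin t}{t^3}-\frac{\cos t}{t^2}\Big)=\frac34\int_{-1}^1(1-z^2)\cos(tz)\,dz .$$
Here $\frac34(1-z^2)$ is the density of one coordinate of a uniform unit vector in $\mathbb R^5$.

**Theorem.** *Let $N\to\infty$ and $W^2/N\to\infty$, and let $\lambda_l=\lambda_0+\xi_l/(N\rho(\lambda_0))$ for $l=1,2$. Then*
$$\frac{F(\lambda_1,\lambda_2)}{\sqrt{F(\lambda_1,\lambda_1)F(\lambda_2,\lambda_2)}}\longrightarrow DS\big(\pi(\xi_1-\xi_2)\big),$$
*uniformly for $\lambda_0$ in compact subsets of $(-2,2)$ and $\xi_1,\xi_2$ in compact subsets of $\mathbb R$.*

**Previous results.** The GOE limit is due to Brézin and Hikami [1]. For $W^2=N^{1+\theta}$, $0<\theta\le1$, the theorem is the main result of Shcherbina [2]. Her proof uses steepest descent in $2N$ variables, integration over symplectic groups, and majorants of Taylor series. It also relies on the expansions around complex Gaussian measures developed for the Hermitian case in [3].

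A second method, based on the spectral analysis of non-self-adjoint transfer operators, was developed by M. and T. Shcherbina [4, 5]. In [6] it gives the GOE limit for $W^2\gg N$, as well as the crossover at $W^2\asymp N$, for a different real symmetric model made of blocks. Universality of the eigenvalue statistics themselves is a separate problem; see [7].

**What is new.** The main contribution is the proof. It uses no expansion around a saddle point, no transfer operator, no Itzykson–Zuber formula and no local law. No result from the cited papers is assumed. The proof also weakens the hypothesis of [2] to $W^2/N\to\infty$. We do not treat the crossover.

**Outline.** As in [1, 2], we write $F$ as a Fourier transform of a complex measure on a chain of spins $S_j\in\mathbb R^5$. Taking absolute values loses a factor $e^{CN/W}$, up to powers of $N$. We accept this loss only to discard events of weight $e^{-c\min(W,N)}$. Every other estimate is made under the probability law of the first four components, and rotation invariance recovers the fifth. We show that the spins are asymptotically equal and have length $\pi\rho(\lambda_0)$, which gives $DS$.

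Several classical devices appear. Lemma 2 is a form of reflection positivity [8]. Lemma 3 uses the Heilmann–Lieb recursion [9] and a permanent bound in the spirit of Marcus and Newman [10]; see [11] for a related use of permanents for non-Hermitian matrices. Lemma 5 is Abel inversion. Lemma 8 begins with Fisher's solution of the classical Heisenberg chain [12].

**Conventions.** Throughout, $\lambda$ lies in a compact subset of $(-2,2)$, and
$$m=\lambda/2,\qquad a=\sqrt{1-m^2}=\pi\rho(\lambda).$$
All constants $c,C>0$ and all $o(1)$ terms are uniform in $\lambda$ and in the site indices.

## 2. The dual spin chain

Let $X_j=(\phi_j,S_j)\in\mathbb R\times\mathbb R^5$, $1\le j\le N$, be a centred Gaussian field whose six components are independent, each with covariance $J/2$. Write
$$S_j=(T_j,s_j)\in\mathbb R^4\times\mathbb R,\qquad x=s+\phi,\qquad y=s-\phi .$$
Then $x,y,T$ are independent, and $x$ and $y$ have covariance $J$.

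**Lemma 1.** $\displaystyle F(\lambda_1,\lambda_2)=\mathbf E\prod_j\big[(\lambda_1+ix_j)(\lambda_2-iy_j)+|T_j|^2\big].$

*Proof.* Take anticommuting generators $\psi_j,\bar\psi_j,\chi_j,\bar\chi_j$. Define the commuting elements $B_{jk}=\bar\psi_j\psi_k+\bar\chi_j\chi_k$ and
$$\alpha_j=\bar\psi_j\psi_j,\quad \beta_j=\bar\chi_j\chi_j,\quad p_j=\bar\psi_j\chi_j,\quad p'_j=\psi_j\bar\chi_j,\quad q_j=\bar\psi_j\bar\chi_j,\quad q'_j=\chi_j\psi_j .$$
The product of the two determinants is the coefficient of $\prod_j\alpha_j\beta_j$ in
$$\exp\Big(\sum_j(\lambda_1\alpha_j+\lambda_2\beta_j)+G\Big),\qquad G=-\sum_{j,k}H_{jk}B_{jk}.$$
We have $\mathbf Ee^G=\exp(\frac12\mathbf EG^2)$, where
$$\mathbf EG^2=\sum_{j,k}J_{jk}(B_{jk}B_{kj}+B_{jk}^2)=\sum_{j,k}J_{jk}\big(-\alpha_j\alpha_k-\beta_j\beta_k+2p_jp'_k+2q_jq'_k\big).$$
Put $u_j=T_{j1}+iT_{j2}$ and $v_j=T_{j3}+iT_{j4}$. The Gaussian element
$$\sum_j\big(ix_j\alpha_j-iy_j\beta_j+u_jp_j+\bar u_jp'_j+v_jq_j+\bar v_jq'_j\big)$$
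has the same second moment, so it may replace $G$. The exponential then factorises over the sites. At site $j$, the only nonzero products of two of the six elements are $\alpha_j\beta_j=p_jp'_j=q_jq'_j$. This gives the formula. ∎

For $\lambda_{1,2}=\lambda\pm\varepsilon$, the $j$-th factor equals $(\lambda+i\phi_j)^2+(s_j-i\varepsilon)^2+|T_j|^2$. Shift the contours by $\phi_j\to\phi_j+im$ and $s_j\to s_j+i\varepsilon$. Since $J^{-1}\mathbf 1=\mathbf 1$, we obtain
$$\frac{F(\lambda+\varepsilon,\lambda-\varepsilon)}{F(\lambda,\lambda)}=e^{N\varepsilon^2}\big\langle e^{-2i\varepsilon\sum_js_j}\big\rangle. \tag{1}$$
Here $\langle\cdot\rangle$ denotes integration against the complex measure
$$d\nu=\frac{1}{Z\,\pi^{3N}(\det J)^{3}}\;e^{-W^2\sum_j|X_{j+1}-X_j|^2}\prod_jV(X_j)\,dX_j, \tag{2}$$
where
$$V(\phi,S)=e^{a^2-\phi^2-|S|^2-2im\phi}\big((m+i\phi)^2+|S|^2\big),\qquad Z=Z(\lambda)=e^{N(1-\lambda^2/2)}F(\lambda,\lambda).$$
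The measure $\nu$ has total mass $1$. It is invariant under the simultaneous action of $O(5)$ on all the $S_j$.

For $B\subset\{1,\dots,N\}$ let $\mu_B=\mathbf E\prod_{j\in B}(\lambda+ix_j)$. This is a weighted matching polynomial. It is real because $x$ and $-x$ have the same law. Lemma 1 gives
$$F(\lambda,\lambda)=\mathbf E\,Y(T),\qquad Y(T)=\sum_{A\subset\{1,\dots,N\}}\mu_{A^c}^2\prod_{j\in A}|T_j|^2. \tag{3}$$

**Lemma 2 (positivity).** *The $T$-marginal of $\nu$ is the probability measure with density $Y(T)/F(\lambda,\lambda)$ relative to the Gaussian law of $T$. Moreover, for every integrable $g(T)\ge0$ and every $j$,*
$$\langle g\rangle\le2\big\langle g\,\mathbf 1\{|s_j|>|\phi_j|\}\big\rangle. \tag{4}$$

*Proof.* The first claim follows by undoing the shift of $\phi$ at fixed $T$. For the second, note that $(m+i\phi)^2+s^2=(m+ix)(m-iy)$ and $2\phi=x-y$. Hence, for bounded real $f$,
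$$\langle g(T)f(x)f(y)\rangle=\frac{e^{Na^2}}Z\sum_A\mathbf E\Big[g\prod_{k\in A}|T_k|^2\Big]\,\Big|\mathbf E\Big[f(x)e^{-im\sum_kx_k}\prod_{k\notin A}(m+ix_k)\Big]\Big|^2\ge0 .$$
Take $f(x)=\operatorname{sgn}x_j$. Then $f(x)f(y)=2\cdot\mathbf 1\{|s_j|>|\phi_j|\}-1$ almost everywhere. ∎

## 3. Two crude bounds

**Lemma 3.** $Z\ge1$.

*Proof.* For the complex Gaussian field $u_j=T_{j1}+iT_{j2}$, the identity $J\mathbf 1=\mathbf 1$ gives
$$\mathbf E\Big[e^{a\sum_k\bar u_k}\prod_{j\in A}u_j\Big]=a^{|A|},\qquad \mathbf E\big|e^{a\sum_k\bar u_k}\big|^2=e^{Na^2}.$$
Since $|T_j|\ge|u_j|$, Cauchy–Schwarz yields $\mathbf E\prod_{j\in A}|T_j|^2\ge a^{2|A|}e^{-Na^2}$. Insert this in (3) and apply Cauchy–Schwarz again, using $\sum_Aa^{2|A|}m^{2|A^c|}=1$:
$$e^{Na^2}F(\lambda,\lambda)\ge\sum_Aa^{2|A|}\mu_{A^c}^2\ge\Big(\sum_Aa^{2|A|}m^{|A^c|}\mu_{A^c}\Big)^2=Q^2 .$$
Here $Q=Q_{\{1,\dots,N\}}$ and $Q_B=\mathbf E\prod_{j\in B}(1+m^2+imx_j)$. As $1-\lambda^2/2=a^2-m^2$, it remains to show that $Q\ge e^{Nm^2/2}$.

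Gaussian integration by parts gives, for $j\in B$,
$$Q_B=(1+m^2)Q_{B\setminus j}-m^2\sum_{k\in B\setminus j}J_{jk}Q_{B\setminus\{j,k\}} .$$
Since $J_{jk}\ge0$ and $\sum_kJ_{jk}=1$, induction on $|B|$ shows that $Q_B\ge Q_{B\setminus j}\ge1$. Therefore, for $0<m<1$,
$$m\frac{dQ}{dm}=NQ-(1-m^2)\sum_jQ_{\{j\}^c}\ge Nm^2Q .$$
Now integrate, using that $Q$ is even in $m$ and equals $1$ at $m=0$. ∎

For $X\in\mathbb R^6$, let $d(X)$ be the distance from $X$ to the set
$$\{\phi=0,\ |S|=a\}\cup\{\phi=\pm a,\ S=0\},$$
which consists of a sphere and two points. Let $\ell=\min(\lfloor W\rfloor,N)$.

**Lemma 4.** *The $X_j$-marginal of the positive measure $Z|\nu|$ has density at most $N^3e^{5N/W}e^{-c\ell\,d(X_j)^2}$.*

*Proof.* Put $t_\pm=\phi\pm|S|$ and $w_\pm=t_\pm^2-a^2$. Then
$$|V(X)|^2=\prod_\pm(1+w_\pm)e^{-w_\pm},\qquad d(X)^2=\tfrac12\sum_\pm(|t_\pm|-a)^2 .$$
We have $w-\log(1+w)\ge c\min(w^2,|w|)$ and $\min(w_\pm^2,|w_\pm|)\ge a^2(|t_\pm|-a)^2$. So $|V|\le e^{-2cd^2}$ for some $c\in(0,\frac14]$.

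Choose an interval $I$ of $\ell$ sites containing $j$. The inequality $2d(X_k)^2\ge d(X_j)^2-2|X_k-X_j|^2$ and convexity of the exponential give
$$\prod_k|V(X_k)|\le e^{-c\ell\,d(X_j)^2}\cdot\frac1\ell\sum_{k\in I}e^{\ell|X_k-X_j|^2/2}. \tag{5}$$
For fixed $X_j$, the weight $(W^2/\pi)^{3(N-1)}e^{-W^2\sum_k|X_{k+1}-X_k|^2}$ is the law of a two-sided Gaussian random walk started at $X_j$. For $k\in I$, the six coordinates of $X_k-X_j$ have variance at most $\ell/(2W^2)\le1/(2\ell)$. So the last factor in (5) has mean at most $8$.

It remains to bound the constant in (2). The nonzero eigenvalues of $-\Delta$ are $4\sin^2\frac{\pi k}{2N}\ge4k^2/N^2$, $1\le k<N$, and their product is $N$. Euler's product for $\sinh$ gives
$$\det J^{-1}\le NW^{2(N-1)}\prod_{k\ge1}\Big(1+\frac{N^2}{4W^2k^2}\Big)\le NW^{2(N-1)}e^{\pi N/(2W)} .$$
Combining these bounds proves the lemma. ∎

Our hypothesis implies $\ell\gg N/W+\log N$. Lemmas 3 and 4 therefore give
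$$0\le\log Z\le C(N/W+\log N)=o(N), \tag{6}$$
and, for fixed $\delta,p>0$,
$$\sum_j\int_{d(X_j)>\delta}\Big((2+d(X_j))^p+|T_j|^{-2}\Big)\,d|\nu|=o(1). \tag{7}$$
Here we used that $|t|^{-2}$ is locally integrable on $\mathbb R^4$.

Call a function *tame* if its modulus is at most $C(1+\max_k|X_k|)^C$. Since $|X|\le1+d(X)$, (7) shows:

> $(*)$ The set $\{\max_kd(X_k)>\delta\}$ contributes $o(1)$ to the $|\nu|$-integral of a tame function. In particular, when integrating a tame function we may restrict to $\{\max_k|T_k|\le2\}$.

## 4. The length of a spin

The next identity expresses functions of $|S_j|$ through $T_j$, where positivity is available. For $t\in\mathbb R^4$ let $b=b(t)=t_1^2+t_2^2+t_3^2$. For a Lipschitz function $h$ on $[0,\infty)$ let
$$\tilde h(t)=h(b)+|t_4|\int_b^{|t|^2}\frac{h'(z)\,dz}{\sqrt{|t|^2-z}} .$$

**Lemma 5.** *If $f$ is a tame function of $(T_{k1})_{k\le N}$, then $\langle f\,h(|S_j|^2)\rangle=\langle f\,\tilde h(T_j)\rangle$.*

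*Proof.* Rotate the last two coordinates of all spins by a common uniform angle. This preserves $\nu$, $f$, $b=b(T_j)$ and $R=|S_j|^2$. After the rotation, $w=|T_j|^2$ has density $1/(\pi\sqrt{(w-b)(R-w)})$ on $[b,R]$, and $|T_{j4}|=\sqrt{w-b}$. So the average of $\tilde h(T_j)$ is
$$h(b)+\int_b^Rh'(z)\int_z^R\frac{dw}{\pi\sqrt{(R-w)(w-z)}}\,dz=h(R).\qquad∎$$

**Lemma 6.** $\langle|T_j|^{-2}\rangle\le C$.

*Proof.* By positivity it suffices to bound $\langle g\rangle$, where $g=|T_j|^{-2}\mathbf 1\{|T_j|<a/2\}$. Suppose that $|T_j|<a/2$ and $d(X_j)\le a/10$. Then one of two cases holds:

- $X_j$ is near the sphere, so $|S_j|\ge0.9a$ and $|s_j|>|\phi_j|$;
- $X_j$ is near one of the two points, so $|S_j|\le0.1a$ and $|s_j|<|\phi_j|$.

In both cases $\mathbf 1\{|s_j|>|\phi_j|\}=\eta(|S_j|)$, where $\eta$ is $0$ on $[0,0.6a]$, is $1$ on $[0.9a,\infty)$, and is linear in between. By (4), (7) and averaging over $O(5)$,
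$$\langle g\rangle\le2\big|\langle g\,\eta(|S_j|)\rangle\big|+o(1)=2\big|\langle h(|S_j|^2)\rangle\big|+o(1).$$
Here $h(r^2)=0$ for $r\le0.6a$, and for larger $r$
$$h(r^2)=\frac{3\eta(r)}{4r^2}\int_{-1}^1\mathbf 1\Big\{r^2(1-z^2)<\frac{a^2}4\Big\}\,dz=\frac{3\eta(r)}{2r^2}\Big(1-\sqrt{1-\frac{a^2}{4r^2}}\Big).$$
Both $h$ and $h'$ are bounded, so $|\tilde h(t)|\le C(1+|t|^2)$. Lemma 5 and $(*)$ finish the proof. ∎

**Lemma 7.** *If $h$ has Lipschitz constant at most $C$ and $f$ is a tame function of $(T_{k1})_{k\le N}$, then*
$$\big\langle f\cdot\big(h(|S_j|^2)-h(a^2)\big)\big\rangle=o(1).$$

*Proof.* We may assume that $h(a^2)=0$. Fix $0<\delta<a^2/4$. Let $\eta$ be $1$ on $[-\delta,\delta]$, $0$ outside $[-2\delta,2\delta]$, and linear in between. Put $h_0(z)=h(z)\eta(z)$ and $h_1(z)=h(z)\eta(z-a^2)$. When $d(X_j)\le\delta/3$, the functions $h$ and $h_0+h_1$ agree at $|S_j|^2$. So $(*)$ and Lemma 5 give
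$$\langle f\,h(|S_j|^2)\rangle=\big\langle f\cdot(\tilde h_0+\tilde h_1)(T_j)\big\rangle+o(1).$$
Each $h_i$ is supported in an interval of length at most $4\delta$, with
$$|h_1|\le C\delta,\qquad |h_1'|\le C,\qquad |h_0|\le C,\qquad |h_0'|\le C/\delta .$$
The integral of $|w-z|^{-1/2}\,dz$ over such an interval is at most $C\sqrt\delta$ for every $w$. Hence, with $C$ independent of $\delta$,
$$|\tilde h_1(t)|\le C\delta^{1/2}(1+|t|),\qquad|\tilde h_0(t)|\le C\delta^{-1/2}(1+|t|)\,\mathbf 1\{b(t)\le2\delta\}.$$
The mean of $1/b$ over the unit sphere of $\mathbb R^4$ is $2$. By Markov's inequality, $O(4)$-invariance and Lemma 6,
$$\langle\mathbf 1\{b(T_j)\le2\delta\}\rangle\le2\delta\langle1/b(T_j)\rangle=4\delta\langle|T_j|^{-2}\rangle\le C\delta .$$
By $(*)$ we may restrict to $\max_k|T_k|\le2$, where $|f|\le C$. Thus $|\langle f\,h(|S_j|^2)\rangle|\le C\sqrt\delta+o(1)$. Let $N\to\infty$ and then $\delta\to0$. ∎

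## 5. The spins are asymptotically equal

**Lemma 8.** $\max_{j,k}\langle|T_j-T_k|^2\rangle=o(1)$.

*Proof. Directions.* Let $\omega_l=T_l/|T_l|$. The density $Y$ in (3) depends only on the lengths $|T_l|$. Given these lengths, the directions therefore have density proportional to
$$\prod_le^{\kappa_l\,\omega_l\cdot\omega_{l+1}},\qquad\kappa_l=2W^2|T_l||T_{l+1}| .$$
So they form a Markov chain in which the conditional mean of $\omega_{l+1}$ is $c_l\omega_l$. Here $c_l$ is the mean of the density proportional to $e^{\kappa_lz}\sqrt{1-z^2}$ on $[-1,1]$. Integrating the derivative of $e^{\kappa_lz}(1-z)^{3/2}(1+z)^{1/2}$ gives
$$\int_{-1}^1\Big(\kappa_l(1-z)-\frac32+\frac{1-z}{2(1+z)}\Big)e^{\kappa_lz}\sqrt{1-z^2}\,dz=0,$$
so $1-c_l\le3/(2\kappa_l)$. For $j<k$, Cauchy–Schwarz and Lemma 6 now yield
$$\langle|\omega_j-\omega_k|^2\rangle=2\Big\langle1-\prod_{l=j}^{k-1}c_l\Big\rangle\le\frac3{2W^2}\sum_{l=1}^{N-1}\Big\langle\frac1{|T_l||T_{l+1}|}\Big\rangle\le\frac{CN}{W^2}=o(1). \tag{8}$$

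*Lengths.* Put $D_\alpha=S_{j\alpha}^2-S_{k\alpha}^2$ for $1\le\alpha\le5$. Use the symmetry between the coordinates, and apply Lemma 7 at the sites $j$ and $k$ with $f=D_1$ and $h(z)=z$:
$$\langle D_1^2\rangle+4\langle D_1D_2\rangle=\big\langle D_1(|S_j|^2-|S_k|^2)\big\rangle=o(1).$$
The left side involves only $T$, and
$$D_1D_2=(T_{j1}T_{j2}-T_{k1}T_{k2})^2-(T_{j1}T_{k2}-T_{j2}T_{k1})^2\ge-|T_j|^2|T_k|^2|\omega_j-\omega_k|^2 .$$
By (8) and $(*)$, $\langle D_1D_2\rangle\ge-o(1)$. Hence $\langle D_1^2\rangle=o(1)$, and the same holds for $D_2,D_3,D_4$. Finally,
$$|T_j-T_k|^2=(|T_j|-|T_k|)^2+|T_j||T_k||\omega_j-\omega_k|^2\le\sum_{\alpha=1}^4|D_\alpha|+|T_j||T_k||\omega_j-\omega_k|^2,$$
and the right side has mean $o(1)$. ∎

## 6. The normalisation

The denominator in the theorem is handled by a standard convexity argument.

**Lemma 9.** $(\log Z)'(\lambda)=o(N)$.

*Proof.* For $z\in\mathbb R^N$ let $P(z)=\big(\mathbf E\prod_j(z_j+ix_j)\big)^2$. This is the square of a real polynomial that is affine in each variable. So $P\ge0$, $P$ has degree at most two in each variable, and $\partial_j^2P\ge0$.

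Let $\zeta_j=\sigma_j|T_j|$, where the $\sigma_j$ are independent uniform signs. The average of $P(\lambda\mathbf 1+\zeta)$ over the signs is $Y(T)$. Thus
$$\Phi(\lambda):=F(\lambda,\lambda)=\mathbf EP(\lambda\mathbf 1+\zeta).$$
For a quadratic polynomial $q$, the quantities $q'(\zeta_j)$ and $q(\zeta_j)/\zeta_j$ have the same average over $\sigma_j$. Put $R=\sum_j\zeta_j^{-1}$ and evaluate $P$ at $\lambda\mathbf 1+\zeta$. Then
$$\Phi'=\mathbf E[PR],\qquad\Phi''\ge\sum_{j\ne k}\mathbf E\,\partial_j\partial_kP=\mathbf E[PR^2]-\sum_j\mathbf E\big[P\,|T_j|^{-2}\big].$$
All these expectations are finite because $T_j\in\mathbb R^4$. By Cauchy–Schwarz, $(\Phi')^2\le\Phi\,\mathbf E[PR^2]$. Lemmas 2 and 6 then give
$$(\log\Phi)''\ge-\sum_j\langle|T_j|^{-2}\rangle\ge-CN .$$
So $L=\log Z$ satisfies $L''\ge-CN$, and $0\le L\le o(N)$ by (6). Both bounds hold on every compact subinterval of $(-2,2)$. For small fixed $\delta>0$, Taylor's formula gives
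$$\pm\delta L'(\lambda)\le L(\lambda\pm\delta)-L(\lambda)+CN\delta^2\le o(N)+CN\delta^2 .$$
Divide by $N\delta$, let $N\to\infty$, and then let $\delta\to0$. ∎

## 7. Proof of the theorem

Write $\lambda_{1,2}=\lambda\pm\varepsilon$. Then $\lambda=\lambda_0+O(1/N)$, and $\tau=2N\varepsilon=(\xi_1-\xi_2)/\rho(\lambda_0)$ is bounded. By Lemma 9,
$$\frac{F(\lambda_1,\lambda_1)F(\lambda_2,\lambda_2)}{F(\lambda,\lambda)^2}=e^{N\varepsilon^2}\,\frac{Z(\lambda+\varepsilon)Z(\lambda-\varepsilon)}{Z(\lambda)^2}=1+o(1).$$
By $O(5)$-invariance we may replace $s_j$ by $T_{j1}$ in (1). Using in turn Lemma 8, averaging over $O(5)$, and Lemma 7, we obtain
$$\begin{aligned}
\frac{F(\lambda_1,\lambda_2)}{F(\lambda,\lambda)}=e^{N\varepsilon^2}\Big\langle e^{-\frac{i\tau}N\sum_jT_{j1}}\Big\rangle
&=\big\langle e^{-i\tau T_{11}}\big\rangle+o(1)\\
&=\big\langle DS(\tau|S_1|)\big\rangle+o(1)\\
&=DS(\tau a)+o(1).
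\end{aligned}$$
Lemma 7 applies because $z\mapsto DS(\tau\sqrt z)$ has Lipschitz constant at most $\tau^2/2$, by the integral formula for $DS$. Finally,
$$\tau a=\pi(\xi_1-\xi_2)\frac{\rho(\lambda)}{\rho(\lambda_0)}=\pi(\xi_1-\xi_2)+O(1/N).$$
All errors are uniform in the stated ranges of $\lambda_0,\xi_1,\xi_2$. ∎

## References

1. E. Brézin, S. Hikami, *Characteristic polynomials of real symmetric random matrices*, Comm. Math. Phys. 223 (2001).
2. T. Shcherbina, *Universality of the second mixed moment of the characteristic polynomials of the 1D band matrices: real symmetric case*, J. Math. Phys. 56 (2015); arXiv:1410.3084.
3. T. Shcherbina, *On the second mixed moment of the characteristic polynomials of 1D band matrices*, Comm. Math. Phys. 328 (2014), 45–82.
4. M. Shcherbina, T. Shcherbina, *Characteristic polynomials for 1D random band matrices from the localization side*, arXiv:1602.08737.
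5. M. Shcherbina, T. Shcherbina, *Transfer operator approach to 1d random band matrices*, arXiv:1905.08252.
6. T. Shcherbina, *Transfer matrix approach for the real symmetric 1D random band matrices*, arXiv:2011.13457.
7. H.-T. Yau, J. Yin, *Delocalization of one-dimensional random band matrices*, arXiv:2501.01718.
8. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity. I*, Comm. Math. Phys. 62 (1978).
9. O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).
10. M. Marcus, M. Newman, *Inequalities for the permanent function*, Ann. of Math. 75 (1962).
11. Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.
12. M. E. Fisher, *Magnetism in one-dimensional systems—the Heisenberg model for infinite spin*, Amer. J. Phys. 32 (1964).
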